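\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\h}{\widehat}
\newcommand{\vep}{\varepsilon}
\newcommand{\db}{\ol\partial}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\Z}{\mathscr Z}

\begin{document}
\title[Nonrationally convex unions and minimal sets]{Nonrationally convex unions\\ and minimal sets with nontrivial hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that $\C^2$ contains two disjoint polynomially convex Cantor sets with nonrationally convex union, and that every simple closed curve in $\C^2$ is a uniform limit of locally polynomially convex simple closed curves that are not rationally convex. A minimal nonpolynomially convex Cantor set in $\C^2$ is also obtained. These results answer questions of Izzo. For $N\geq 3$, every perfect compact metrizable space of dimension less than $N$ is shown to embed in $\C^N$ as a nonrationally convex set whose proper closed subsets are all polynomially convex and whose polynomial hull contains no analytic discs. The bound on the dimension is sharp. For connected spaces such embeddings are dense.
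\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Alexander Izzo \cite[Theorem~4.1]{I}: for $N\geq3$, each simple closed curve in $\C^N$ is a uniform limit of nonrationally convex simple closed curves, each covered by the interiors of two polynomially convex arcs. Thus local polynomial convexity cannot replace rectifiability in the theorem of Izzo and Lee Stout \cite{IS} that rectifiable simple closed curves near a polynomially convex one are polynomially convex. Izzo left open the case $N=2$. He also asked whether $\C^2$ contains two disjoint polynomially convex Cantor sets, or arcs, with nonrationally convex union, as he had shown $\C^3$ does. We will answer all these questions affirmatively (Theorems~\ref{seed} and~\ref{curves} and Corollary~\ref{arcs}).

More generally, let a compact metrizable space $X$ of dimension $d$ be the union of two closed sets, each with uncountable complement. By \cite[Corollary~3.14]{I}, $X$ embeds in $\C^{2d+5}$ so that the two sets are polynomially convex and $X$ is not rationally convex. We will lower $2d+5$ to $\max\{d+1,2\}$, which is best possible (Theorem~\ref{unions}).

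It is much more to ask that \emph{every} proper closed subset be polynomially convex. Izzo obtained a Cantor set with the analogous property for an abstract uniform algebra \cite[Theorem~3.1]{I}, and asked whether some $\C^N$ contains a nonpolynomially convex, or even nonrationally convex, Cantor set of this kind. We will give a nonpolynomially convex example in $\C^2$ (Theorem~\ref{minimal}). In higher dimensions we will prove the following, which is our main result (Theorem~\ref{main}). If $N\geq 3$, then every uncountable compact metrizable space $X$ of dimension less than $N$ embeds in $\C^N$ so that $X$ is not rationally convex, its polynomial hull contains no analytic discs, and the polynomials are dense in $C(K)$ for every closed subset $K$ with uncountable complement in $X$. When $X$ is connected, such embeddings approximate every continuous map. In particular, for $N\geq3$ the curves in Izzo's approximation theorem can be chosen with \emph{all} their subarcs polynomially convex. For perfect $X$, the algebra $P(X)$ so obtained is pervasive in the sense of Kenneth Hoffman and Isadore Singer \cite{HS} (see also \cite{GO}).

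Hulls without analytic discs go back to Gabriel Stolzenberg \cite{Stolz}. Cantor sets, arcs, and simple closed curves in $\C^3$ with such hulls are constructed in \cite{Ispaces,IL,Iarcs}, and general spaces are treated, in higher dimensions, in \cite{Ispaces} and \cite[Corollary~6.3]{I}. Two disjoint polynomially convex Cantor sets whose union has such a hull are obtained in $\C^4$ in \cite[Theorem~6.2]{I}. Our main result brings this down to $\C^3$.

We have not been able to decide whether the main result holds for $N=2$. In particular, we do not know whether a minimal nonpolynomially convex Cantor set in $\C^2$ can fail to be rationally convex.

As in \cite{I}, rational hull is produced by the argument principle, following John Wermer \cite{W55} and Walter Rudin \cite{Rudin}. The removal of analytic discs by square roots is an idea of Brian Cole \cite{Cole} and Wermer \cite{W82}, also used in \cite{IL}. After some preliminaries, we prove in Section~\ref{ext} an extension theorem on which the later sections depend. Unions are the subject of Section~\ref{sunions} and curves of Section~\ref{scurves}. The main result is proved in Section~\ref{smain}.

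\section{Preliminaries}\label{prelim}

Throughout, $N\geq2$, and $\D$ is the open unit disc. For a compact set $Y\subset\C^N$ we write $\h Y$ for the polynomial hull and
$$h_r(Y)=\{z: p(z)\in p(Y)\text{ for every polynomial }p\}$$
for the rational hull. The uniform closures on $Y$ of the polynomials and of the rational functions with poles off $Y$ are $P(Y)$ and $R(Y)$. Measures are finite complex Borel measures, and a measure is \emph{annihilating} if it annihilates the polynomials.

The following facts are standard; see \cite{Stout}. If $P(Y)=C(Y)$, then the same is true for every closed subset of $Y$, and $Y$ is polynomially convex. Adjoining a point to a set preserves polynomial convexity and rational convexity. By the Oka--Weil theorem, functions holomorphic near $\h Y$ lie in $P(Y)$, and functions holomorphic near $h_r(Y)$ lie in $R(Y)$. Both hulls are \emph{upper semicontinuous}: an open set containing the hull of $Y$ contains the hull of every compact set in a sufficiently small neighborhood of $Y$. In particular, a polynomially convex set has arbitrarily small polynomially convex compact neighborhoods.

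\begin{lemma}\label{argument}
Let $S$ be a compact connected Riemann surface, let $D\subset S$ be closed and nonempty, and let $G:S\to\C^N$ be continuous on $S$ and holomorphic on $S\sm D$. Then $G(S)\subset h_r(G(D))$.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial with no zero on $G(D)$. Every component of $S\sm D$ has a boundary point in $D$, so $p\circ G$ has only finitely many zeros, each of positive index. The indices of a continuous function on a closed oriented surface sum to zero. Hence there are no zeros.
\end{proof}

Dimension means covering dimension \cite{HW}. Thus a compact metrizable space $Q$ with $\dim Q<N$ has arbitrarily fine finite open covers $\{U_i\}$ in which no point lies in more than $N$ sets. Let $H:Q\to\C^N$ be continuous, let $\{\theta_i\}$ be a partition of unity subordinate to such a cover, and choose points $w_i$ near $H(U_i)$. We call $\sum\theta_iw_i$ a \emph{polyhedral approximation} of $H$. It is uniformly close to $H$, and its image lies in a finite union of small simplices, each spanned by at most $N$ of the $w_i$. We will also use the Menger--N\"obeling theorem \cite[Theorem~V.2]{HW}, by which the embeddings form a dense $G_\delta$ in $C(Q,\C^N)$, and the fact that each uncountable open subset of $Q$ contains a Cantor set.

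Call a compact set $Y\subset\C^N$ \emph{avoidable} if, for every such $Q$, the maps whose image misses $Y$ are dense in $C(Q,\C^N)$. This property passes to closed subsets, to finite unions, and to images under homeomorphisms of $\C^N$. A compact subset $Y$ of a smooth submanifold of real dimension at most $2$ is avoidable. Indeed, if $\sigma$ is a simplex of dimension less than $N$, then $Y-\sigma$ has measure zero because $N+1<2N$. So almost every translate of a polyhedral approximation misses $Y$.

\section{Extensions of embeddings}\label{ext}

In this section we show that a typical extension of an embedding to a space of dimension less than $N$ creates no new hull. The closest earlier results are the theorem of Vodovoz and Zaidenberg \cite{VZ} that the continuous functions on a $d$-dimensional polyhedron have $d+1$ generators, the perturbation theorems for totally real manifolds in \cite{FR,AW}, and Izzo's theorem on arcs through a given compact set \cite{IarcsII}.

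\begin{proposition}\label{generic}
Let $T$ be a compact metrizable space with $\dim T<N$, let $A\subset T$ be closed, and let $f:A\to\C^N$ be an embedding. Suppose that $f(A)$ is avoidable or that $T\sm A$ is countable. Let $\F$ be the complete metric space of continuous extensions $H:T\to\C^N$ of $f$. Then each of the following holds for a residual set of $H\in\F$.
\begin{enumerate}
\item[(a)] $H$ is an embedding and omits a prescribed point $y\notin f(A)$.
\item[(b)] $P(H(K))=C(H(K))$, where $K\subset T$ is a prescribed closed set such that $P(f(A\cap K))=C(f(A\cap K))$.
\item[(c)] $\h{H(T)}=\h{f(A)}\cup H(T)$.
\end{enumerate}
\end{proposition}

Two lemmas are needed. The first concerns general position.

\begin{lemma}\label{position}
Let $m\geq N$. For a dense set of $m$-tuples of points of $\C^N$, any $N$ of the points are linearly independent over $\C$ and the following holds. If $\sigma$ and $\tau$ are simplices, each spanned by at most $N$ of the points, and if $W$ is a complex affine subspace that is the complex affine span of both $\sigma\cap W$ and $\tau\cap W$, then $\sigma\cap W=\tau\cap W$.
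\end{lemma}

\begin{proof}
Linear independence holds on a dense open set. Given it, adding vertices to $\sigma$, up to a total of $N$, does not change $\sigma\cap W$, since $W$ lies in the linear span of $\sigma$. So we need only consider simplices with exactly $N$ vertices.

Let the vertices of $\sigma$ and $\tau$ be the columns of the matrices $A$ and $B$, the first $r$ columns being the common vertices. Let $a$ and $b$ be the linear forms equal to $1$ on the columns of $A$ and of $B$, respectively. The conjugations $c_A(z)=A\ol{A^{-1}z}$ and $c_B(z)=B\ol{B^{-1}z}$ fix $\sigma$ and $\tau$ pointwise, respectively. Their composition $M=c_Bc_A=B\ol B^{-1}\ol AA^{-1}$ is complex linear. The forms
\begin{equation}\label{forms}
(a-b)M^k,\qquad 0\leq k<N,
\end{equation}
vanish at the common vertices, so their rank is at most $N-r$. Their coefficients are rational functions of the real and imaginary parts of the vertices. Take $A=I$ and $B=\operatorname{diag}(1,\dots,1,\beta_{r+1},\dots,\beta_N)$, where $|\beta_j|=1$, $\beta_j\neq1$, and the $\beta_j^2$ are distinct. Then the forms are $\sum_{j>r}(1-\beta_j^{-1})\beta_j^{2k}z_j$, and their rank is $N-r$. Consequently, for a dense open set of $m$-tuples the rank is $N-r$ for every pair $\sigma,\tau$. The common kernel of the forms \eqref{forms} is then the linear span $V$ of the common vertices.

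Now let $W$ be as in the statement. Its linear span is spanned by vectors fixed by $c_A$, and also by vectors fixed by $c_B$, so it is invariant under $M$. The form $a-b$ vanishes on this span, since $a=b=1$ on $W$. Hence $W\subset V$. As $\sigma\cap V$ and $\tau\cap V$ both equal the face spanned by the common vertices, $\sigma\cap W=\tau\cap W$.
\end{proof}

\begin{lemma}\label{support}
Let $L\subset\C^N$ be compact and polynomially convex, let $O$ be an open set containing $L$, and let $B$ be a closed ball. There exist a compact neighborhood $L_0$ of $L$ and $\delta>0$ with the following property. If $\Pi\subset B$ is a finite union of simplices of diameter less than $\delta$, each spanned by at most $N$ points of a fixed tuple as in Lemma~\ref{position}, then every annihilating measure on $L_0\cup\Pi$ is carried by $O$.
\end{lemma}

\begin{proof}
Choose polynomially convex compact sets $L_0,\dots,L_N$ in $O$ with $L\subset\operatorname{int}L_0$ and $L_j\subset\operatorname{int}L_{j+1}$. For $j<N$ and $w\in B\sm\operatorname{int}L_{j+1}$ there is a polynomial $p$ with $|p|<1$ on $L_j$ and $p(w)=3$. By compactness there is $\delta>0$ such that, for each set $\sigma\subset B$ of diameter less than $\delta$ that is not contained in $L_{j+1}$, some polynomial $p$ satisfies
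\begin{equation}\label{separate}
|p|<1\text{ on }L_j\qquad\text{and}\qquad|p-3|<1\text{ on }\sigma.
\end{equation}

Let $\mu$ be an annihilating measure on $L_0\cup\Pi$. We show by induction that, off $L_j$, the measure $\mu$ is carried by finitely many complex affine subspaces of dimension less than $N-j$. For $j=N$ this is the assertion of the lemma. For $j=0$ take the complex affine spans of the simplices.

Suppose the claim holds for some $j<N$, with subspaces $W_1,\dots,W_s$ none of which contains another. Fix one of them, $W$. Choose a product $q$ of affine functions, not identically zero on $W$, that vanishes on the other $W_i$ and on $\tau\cap W$ for each simplex $\tau$ of $\Pi$ such that $\tau\cap W$ does not span $W$. The measure $q\mu$ is annihilating. By Lemma~\ref{position} it is carried by $L_j\cup\sigma$ for a single simplex $\sigma$ of $\Pi$.

If $\sigma\not\subset L_{j+1}$, then \eqref{separate} and Runge's theorem put the characteristic function of $\sigma$ in $P(L_j\cup\sigma)$, so the restriction of $q\mu$ to $\sigma$ is annihilating. That restriction is zero, because $\sigma$ is the image of a subset of $\R^N$ under an invertible complex linear map and hence $P(\sigma)=C(\sigma)$. Thus, whether or not $\sigma\subset L_{j+1}$, the measure $q\mu$ vanishes off $L_{j+1}$. The part of $\mu$ on $W\sm L_{j+1}$ is therefore carried by $W\cap\{q=0\}$, a finite union of proper affine subspaces of $W$. This completes the induction.
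\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
By the Tietze theorem, a small perturbation of $H\in\F$ on a closed set $K$ that leaves $H$ unchanged on $A\cap K$ extends to a small perturbation of $H$ in $\F$. We use this without further mention.

(a) Exhaust $T\sm A$ by an increasing sequence of compact sets $Q_k$. The maps in $\F$ that are injective on $Q_k$ form a dense $G_\delta$. The maps for which $H(Q_k)$ misses $f(A)\cup\{y\}$ form an open set. This set is dense if $f(A)$ is avoidable. It is also dense if $Q_k$ is countable, since $f(A)$ is nowhere dense and so a residual set of translates of $H(Q_k)$ misses $f(A)\cup\{y\}$. This proves (a).

For the other two parts we establish the following.
\begin{itemize}
\item[$(*)$] Let $K\subset T$ be closed, let $L\supset f(A\cap K)$ be compact and polynomially convex, and let $O\supset L$ be open. Then arbitrarily near any $H\in\F$ there is $H'\in\F$ such that every annihilating measure on $H'(K)$ is carried by $O$.
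\end{itemize}
Take $L_0$ and $\delta$ from Lemma~\ref{support}, for a ball containing $H(T)$ in its interior. The compact set $\{t\in K:H(t)\notin\operatorname{int}L_0\}$ misses $A$. Choose a continuous $\chi:K\to[0,1]$ that is $1$ near this set and $0$ on $A\cap K$. Let $H_1$ be a polyhedral approximation of $H|K$, with vertices as in Lemma~\ref{position} and with simplices of diameter less than $\delta$, and let $\Pi$ be the union of these simplices. Set $H'=(1-\chi)H+\chi H_1$ on $K$. The image of $\{\chi<1\}$ under $H$ is relatively compact in $\operatorname{int}L_0$. So $H'(K)\subset L_0\cup\Pi$ if $H_1$ is close enough to $H$, and $(*)$ follows.

(b) Fix $\varphi\in C(K)$ and $\vep>0$. The set of $H\in\F$ such that $\|p\circ H-\varphi\|_K<3\vep$ for some polynomial $p$ is open. As $C(K)$ is separable, it suffices to show that this set is dense. Let $H\in\F$ be an embedding, and write $\varphi=\Phi\circ H$ on $K$ with $\Phi$ continuous on $\C^N$. The set $L=f(A\cap K)$ is polynomially convex, and some polynomial $p_0$ satisfies $|\Phi-p_0|<\vep$ on an open set $O\supset L$. Take $H'$ as in $(*)$ with $\|\Phi\circ H'-\varphi\|_K<\vep$. Every annihilating measure $\mu$ on $H'(K)$ satisfies $|\int\Phi\,d\mu|\leq\vep\|\mu\|$. By the Hahn--Banach theorem, $\Phi$ is within $2\vep$ of a polynomial on $H'(K)$, as required.

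(c) Let $L=\h{f(A)}$. By upper semicontinuity, the set of $H$ for which $\h{H(T)}$ lies in the open $\vep$-neighborhood of $L\cup H(T)$ is open. It suffices to show that this set is dense. Let $L'$ be a polynomially convex compact neighborhood of $L$ within the $\vep$-neighborhood of $L$, and apply $(*)$ with $K=T$ and $O=\operatorname{int}L'$. If $w\in\h{H'(T)}\sm H'(T)$ has representing measure $\nu$ on $H'(T)$, then each $(z_j-w_j)\nu$ is annihilating. Hence $\nu$ is carried by $L'$, and $w\in L'$.
\end{proof}

\section{Unions in the smallest dimension}\label{sunions}

We first state the basic example in $\C^2$ and its consequences for unions. After proving these we turn to minimal sets in $\C^2$.

\begin{theorem}\label{seed}
There are disjoint Cantor sets $E_1$ and $E_2$ in $\C^2$ such that $P(E_j)=C(E_j)$, $j=1,2$, and $E_1\cup E_2$ is not rationally convex. The sets can be chosen to be avoidable in $\C^N\supset\C^2\times\{0\}$ for every $N\geq2$.
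\end{theorem}

\begin{theorem}\label{unions}
Let $N\geq2$, and let $X$ be a compact metrizable space with $\dim X<N$. Suppose $X=K_1\cup K_2$, where each $K_j$ is closed and each $X\sm K_j$ is uncountable. Then there is an embedding $H:X\to\C^N$ such that $H(X)$ is not rationally convex and $P(H(K_j))=C(H(K_j))$, $j=1,2$.
\end{theorem}

Neither restriction on $N$ can be relaxed. Every compact subset of $\C$ is rationally convex, and no topological $N$-sphere in $\C^N$ is polynomially convex \cite[Corollary~2.3.5]{Stout}. Taking $X$ to be a pair of intervals, an interval, or a circle gives the following.

\begin{corollary}\label{arcs}
In $\C^2$ there are two disjoint polynomially convex arcs whose union is not rationally convex. There are also a nonrationally convex arc and a nonrationally convex simple closed curve in $\C^2$, each the union of two polynomially convex arcs.
\end{corollary}

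As in \cite[Theorem~3.11]{I}, the sets in Theorem~\ref{seed} will be parametrized by a pair of Cauchy transforms. The new point is a choice of densities that keeps the two images apart. It is suggested by Wermer's nonpolynomially convex totally real disc \cite{HorW}, on which the product of the coordinates traces a loop.

\begin{proof}[Proof of Theorem~\ref{seed}]
For $j=1,2$, define $m_j$ on $[0,\infty)$ to be $0$ on $[0,1/2]$, to be $1$ on $[1,\infty)$, and by
$$m_j(r)=s+(-1)^j\,i\,s(1-s),\qquad s=2r-1,$$
on $[1/2,1]$. The function $u_j(z)=m_j(|z|)/z$ is Lipschitz, vanishes at $\infty$, and is holomorphic off the annulus $\Lambda=\{1/2\leq|z|\leq1\}$. Define $G_0$ on the Riemann sphere by $G_0(z)=(u_1(z),u_2(4/z))$. For $z,\zeta\in\Lambda$,
$$G_0(z)=\Bigl(\frac{m_1(|z|)}{z},\frac z4\Bigr),\qquad G_0(4/\zeta)=\Bigl(\frac\zeta4,\frac{m_2(|\zeta|)}{\zeta}\Bigr).$$
These two points are never equal. If they were, multiplying coordinates would give $m_1(|z|)=m_2(|\zeta|)$, so that $|z|=|\zeta|\in\{1/2,1\}$. The first coordinates would then have moduli $0$ and $1/8$, or $1$ and $1/4$. Also, neither point equals $G_0(2)=(1/2,1/2)$, since each has a coordinate of modulus at most $1/4$. Thus $G_0(\Lambda)$, $G_0(4/\Lambda)$, and $\{G_0(2)\}$ are pairwise disjoint.

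Let $\Gamma\subset\Lambda$ be a Cantor set, and put
$$g_j(z)=\frac1\pi\iint_\Gamma\frac{\partial u_j}{\partial\ol w}(w)\,\frac{dA(w)}{z-w}.$$
This function is continuous on the sphere and holomorphic off $\Gamma$. The same integral over $\Lambda$ equals $u_j$, so
$$\|g_j-u_j\|_\infty\leq\text{const}\cdot\operatorname{area}(\Lambda\sm\Gamma)^{1/2}.$$
Set $G(z)=(g_1(z),g_2(4/z))$, $E_1=G(\Gamma)$, and $E_2=G(4/\Gamma)$. If $\Lambda\sm\Gamma$ has small enough area, then $E_1$, $E_2$, and $\{G(2)\}$ are pairwise disjoint. By Lemma~\ref{argument}, $E_1\cup E_2$ is not rationally convex.

The function $g_2(4/z)$ is holomorphic on $\{|z|<4\}$ and uniformly close to $z/4$ there. By the Cauchy estimates it is injective on $\ol\D$ when the area is small enough. So $E_1$ is the graph $z_1=\psi(z_2)$ of a continuous function over a planar Cantor set. It is therefore a Cantor set, and Lavrentiev's theorem gives $P(E_1)=C(E_1)$. Extend $\psi$ continuously to $\C$. The homeomorphism of $\C^N$ that replaces $z_1$ by $z_1-\psi(z_2)$ carries $E_1$ into a complex line, so $E_1$ is avoidable. The same arguments apply to $E_2$ with the coordinates interchanged.
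\end{proof}

\begin{proof}[Proof of Theorem~\ref{unions}]
Choose Cantor sets $A_j\subset X\sm K_j$; they are disjoint. Let $f$ map $A=A_1\cup A_2$ homeomorphically onto $E_1\cup E_2\subset\C^N$, with $f(A_j)=E_j$, and fix $y\in h_r(f(A))\sm f(A)$. We have $A\cap K_1=A_2$ and $A\cap K_2=A_1$. By Proposition~\ref{generic}, a residual set of extensions $H$ of $f$ consists of embeddings that omit $y$ and satisfy $P(H(K_j))=C(H(K_j))$, $j=1,2$. For these, $y\in h_r(H(X))\sm H(X)$.
\end{proof}

We now pass to minimal sets.

\begin{theorem}\label{minimal}
There are Cantor sets $E'$ and $E''$ in $\C^2$, each a union of two disjoint polynomially convex Cantor sets, such that
\begin{enumerate}
\item[(i)] $E'$ is not polynomially convex, but $P(K)=C(K)$ for every proper closed subset $K$ of $E'$;
\item[(ii)] $E''$ is not rationally convex, but $R(K)=C(K)$ for every proper closed subset $K$ of $E''$.
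\end{enumerate}
\end{theorem}

\begin{proof}
Let $O_1$ and $O_2$ be disjoint open neighborhoods of the sets $E_1$ and $E_2$ of Theorem~\ref{seed}, and let $O=O_1\cup O_2$. Suppose $K\subset E_1\cup E_2$ is closed and $\h K\subset O$. By the Oka--Weil theorem the characteristic function of $K\cap E_1$ lies in $P(K)$. Since $P(E_j)=C(E_j)$, it follows that $P(K)=C(K)$.

Consider the family of closed sets $K\subset E_1\cup E_2$ with $\h K\not\subset O$. It contains $E_1\cup E_2$, by what was just shown. By upper semicontinuity it contains the intersection of each of its chains. Zorn's lemma provides a minimal member $E'$, and $E'$ satisfies (i). It has no isolated point, since adjoining a point preserves polynomial convexity, and it meets both $E_1$ and $E_2$. Hence $E'$ and the two sets $E'\cap E_j$ are Cantor sets.

The same argument with $h_r(K)$ and $R(K)$ in place of $\h K$ and $P(K)$ yields $E''$.
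\end{proof}

\begin{corollary}
Let $X$ be a compact metrizable space with $\dim X\leq1$, and let $A\subset X$ be a Cantor set. Then $X$ embeds in $\C^2$ in such a way that a closed subset of $X$ is polynomially convex if and only if it does not contain $A$.
\end{corollary}

\begin{proof}
Let $f$ map $A$ homeomorphically onto the avoidable set $E'$. Apply Proposition~\ref{generic} with $y\in\h{E'}\sm E'$ and with the sets $K=X\sm U$, where $U$ runs through the members of a countable base that meet $A$.
\end{proof}

\section{Approximation of simple closed curves}\label{scurves}

Here we extend Izzo's approximation theorem to $\C^2$. Curves are regarded as maps defined on the unit circle. A stronger conclusion for $N\geq3$ is given in Corollary~\ref{curves3}.

\begin{theorem}\label{curves}
Let $N\geq2$, let $\gamma$ be a closed curve in $\C^N$, and let $\vep>0$. There is a nonrationally convex simple closed curve $\sigma$ with $\|\sigma-\gamma\|_\infty<\vep$ that is covered by the interiors of two subarcs $\sigma_1$ and $\sigma_2$ satisfying $P(\sigma_j)=C(\sigma_j)$.
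\end{theorem}

\begin{proof}
Choose disjoint closed arcs $I_1$ and $I_2$ of the circle that $\gamma$ maps into a single ball $B$ of diameter $\vep/2$. Let $K_j$ be the complement of the interior of $I_j$. The interiors of the arcs $K_1$ and $K_2$ cover the circle. Carry out the proof of Theorem~\ref{unions}, having first translated and dilated $E_1\cup E_2$ into $B$. Then $|f-\gamma|\leq\vep/2$ on $A$, so $f$ has an extension within $\vep/2$ of $\gamma$. The embeddings $H$ obtained in that proof are dense among the extensions of $f$, so one of them is within $\vep$ of $\gamma$. Take $\sigma=H$ and $\sigma_j=H(K_j)$.
\end{proof}

\section{Minimal sets with hull without analytic discs}\label{smain}

\begin{theorem}\label{main}
Let $N\geq3$, and let $X$ be an uncountable compact metrizable space with $\dim X<N$. There is an embedding $F:X\to\C^N$ such that
\begin{enumerate}
\item[(i)] $F(X)$ is not rationally convex;
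\item[(ii)] $\h{F(X)}$ contains no analytic discs;
\item[(iii)] $P(F(K))=C(F(K))$ for every closed set $K\subset X$ such that $X\sm K$ is uncountable.
\end{enumerate}
If $X$ is connected, such embeddings are dense in $C(X,\C^N)$.
\end{theorem}

When $X$ is perfect, (iii) covers every proper closed subset. In general it covers every subset it could: the proof shows that $F(K)$ is not rationally convex when $X\sm K$ is countable. The bound on $\dim X$ is sharp, for the reason given after Theorem~\ref{unions}. We record two special cases.

\begin{corollary}
There is a nonrationally convex Cantor set in $\C^3$ whose proper closed subsets are all polynomially convex and whose polynomial hull contains no analytic discs.
\end{corollary}

\begin{corollary}\label{curves3}
For $N\geq3$, every closed curve in $\C^N$ is a uniform limit of nonrationally convex simple closed curves $\sigma$ such that $\h\sigma$ contains no analytic discs and $P(\lambda)=C(\lambda)$ for every arc $\lambda\subset\sigma$. The analogous statement holds for arcs and their proper subarcs.
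\end{corollary}

The proof of the theorem is a category argument. Let $\Z$ be the family of sets $G(D)\subset\C^N$, where $S$, $D$, and $G$ are as in Lemma~\ref{argument} and $0\in G(S)$. For a perfect compact metrizable space $X$, let $\M$ be the set of maps $F\in C(X,\C^N)$ such that $0\notin F(X)$ and $F(X)$ is a limit of members of $\Z$ in the Hausdorff metric. This is an open subset of a closed subset of $C(X,\C^N)$, so it is a Baire space. Lemma~\ref{argument} and upper semicontinuity give
\begin{equation}\label{origin}
0\in h_r(F(X))\sm F(X)\qquad\text{for every }F\in\M.
\end{equation}
We will show that a typical member of $\M$ satisfies (ii) and (iii).

The first step replaces a member of $\Z$ by finitely many small circles that together bound a holomorphic curve. Besides standard facts about Riemann surfaces \cite{Forster}, we use the theorem of Bishop and Narasimhan that, for $N\geq3$, every holomorphic map of an open Riemann surface into $\C^N$ is a locally uniform limit of proper holomorphic embeddings \cite[Section~2.4]{Forstneric}. A \emph{coordinate disc} is the preimage of a closed round disc under a chart defined on a neighborhood of it.

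\begin{lemma}\label{circles}
Let $N\geq3$, let $Z\in\Z$ with $0\notin Z$, let $w_1,\dots,w_m\in Z$ with $m\geq1$, and let $\vep>0$. There exist a compact connected Riemann surface $S'$, disjoint coordinate discs $\Delta_1,\dots,\Delta_l$ in $S'$ with $l>m$, points $w_{m+1},\dots,w_l\in Z$, and a holomorphic embedding $\Psi$ into $\C^N$ of a neighborhood of the closure of $\Omega=S'\sm\bigcup\Delta_j$, such that
\begin{enumerate}
\item[(i)] $0\in\Psi(\Omega)$, and $|\Psi-w_j|<\vep$ on $\partial\Delta_j$ for every $j$;
\item[(ii)] $\Psi(\ol\Omega)$ is polynomially convex, and every holomorphic map $\psi:\D\to\Psi(\ol\Omega)$ satisfies $|\psi'(0)|<\vep$;
\item[(iii)] $P(Y_j)=C(Y_j)$ for every $j$, where $Y_j=\bigcup_{i\neq j}\Psi(\partial\Delta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=G(D)$ with $G:S\to\C^N$ and $G(s_0)=0$. Put $\eta=\vep/10$.

\emph{Step 1: reduction to small discs.} Choose an open set $V\supset D$, not containing $s_0$, such that every point of $G(V)$ is within $\eta$ of $Z$. Choose a smooth map $G_1$ within $\eta$ of $G$ that equals $G$ off a compact subset of $V$ containing $D$. Then $\alpha=\db G_1$ has compact support in $V$. By the Vitali covering theorem there are disjoint coordinate discs $D_1,D_2,\dots$ in $V$ that cover almost all of $V$, with each $G(D_j)$ of diameter less than $\eta$. We may choose the first $m$ of them beforehand, so that $G(D_j)$ contains a point within $\eta$ of $w_j$ for $j\leq m$.

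Take smooth functions $\chi_k:S\to[0,1]$, supported in the interior of $D_1\cup\dots\cup D_k$, that tend to $1$ almost everywhere on $V$. Then $(1-\chi_k)\alpha\to0$ in $L^3$. Let $\omega_1,\dots,\omega_g$ be a basis of the holomorphic $1$-forms on $S$. Their restrictions to $D_1$ are linearly independent, so there are smooth $(0,1)$-forms $b_1,\dots,b_g$, supported in the interior of $D_1$, with $\int b_i\wedge\omega_j=\delta_{ij}$. Set
$$\beta_k=\sum_i\Bigl(\int_S(1-\chi_k)\alpha\wedge\omega_i\Bigr)b_i.$$
The form $(1-\chi_k)\alpha-\beta_k$ pairs to zero with every $\omega_i$ and tends to $0$ in $L^3$. By Serre duality it equals $\db u_k$ for a smooth map $u_k$. By the elliptic estimate and the inclusion $W^{1,3}(S)\subset C(S)$, we may take $u_k\to0$ uniformly. Fix $k\geq m$ with $\|u_k\|_\infty<\eta$. The map $G_2=G_1-u_k$ is within $2\eta$ of $G$. Since $\db G_2=\chi_k\alpha+\beta_k$, it is holomorphic near the closure of $\Omega_0=S\sm(D_1\cup\dots\cup D_k)$. Note that $s_0\in\Omega_0$.

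\emph{Step 2: a double cover.} Let $B_1\subset B_2\subset\cdots$ be nonempty finite subsets of $\Omega_0$, of even cardinality, whose union is dense in $\Omega_0$. Let $\pi_\nu:S_\nu\to S$ be a connected double cover branched exactly over $B_\nu$. We claim that, for large $\nu$,
\begin{equation}\label{schwarz}
|(G_2\circ\pi_\nu\circ\xi)'(0)|<\eta\quad\text{for every holomorphic }\xi:\D\to\pi_\nu^{-1}(\ol\Omega_0).
\end{equation}
Suppose that maps $\xi_\nu$ violate this for infinitely many $\nu$. The set $\ol\Omega_0$ is a compact subset of a hyperbolic Riemann surface, so a subsequence of $\pi_\nu\circ\xi_\nu$ converges locally uniformly. The limit has nonzero derivative at $0$. Hence there is a disc about $0$ on which, for large $\nu$ in the subsequence, $\pi_\nu\circ\xi_\nu$ has no critical point and has image containing a fixed nonempty open subset of $\Omega_0$. That open set eventually meets $B_\nu$. But every preimage of a point of $B_\nu$ is a critical point of $\pi_\nu\circ\xi_\nu$. This contradiction proves the claim.

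Fix such a $\nu$, and write $S'=S_\nu$ and $\pi=\pi_\nu$. Each $D_j$, $j\leq k$, lifts to two disjoint coordinate discs. Number these $\Delta_1,\dots,\Delta_l$, with $l=2k$, so that $\pi(\Delta_j)=D_j$ for $j\leq m$. For $j>m$ choose $w_j\in Z$ within $\eta$ of a point of $G(\pi(\Delta_j))$. Then $\Omega=\pi^{-1}(\Omega_0)$, and $|G_2\circ\pi-w_j|<4\eta$ on $\Delta_j$ for every $j$.

\emph{Step 3: embedding.} Let $S^*$ be $S'$ with the centers of the $\Delta_j$ removed. No component of $S^*\sm\ol\Omega$ is relatively compact in $S^*$, so $\ol\Omega$ is holomorphically convex in $S^*$. By Runge's theorem for open Riemann surfaces and the Bishop--Narasimhan theorem, there is a proper holomorphic embedding $S^*\to\C^N$ within $\eta$ of $G_2\circ\pi$ on $\ol\Omega$. Translating it by a vector of length less than $3\eta$, we obtain a proper embedding $\Psi$ that vanishes at a point over $s_0$ and satisfies $|\Psi-G_2\circ\pi|<4\eta$ on $\ol\Omega$. This gives (i).

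By Cartan's theorems, $\Psi(S^*)$ is the common zero set of a family of entire functions, and each holomorphic function on it extends to an entire function. Hence $\Psi(\ol\Omega)$ is polynomially convex. A holomorphic map $\psi:\D\to\Psi(\ol\Omega)$ has the form $\Psi\circ\xi$ with $\xi:\D\to\ol\Omega$ holomorphic. The Cauchy estimate for $\psi-G_2\circ\pi\circ\xi$, together with \eqref{schwarz}, gives $|\psi'(0)|<5\eta$. This proves (ii).

Finally, fix $j$. The functions holomorphic near $\bigcup_{i\neq j}\partial\Delta_i$ are dense in the continuous functions on this union of circles. Each component of its complement in $S'$ contains one of the deleted centers; for the component containing $\Omega$, this is the center of $\Delta_j$. By Runge's theorem, the holomorphic functions on $S^*$ are therefore dense as well. Since these are restrictions of entire functions, (iii) follows.
\end{proof}

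The next lemma fills in the circles by generic discs. It is here, and in the embedding theorem above, that we need $N\geq3$.

\begin{lemma}\label{step}
Let $N\geq3$, and let $X$ be a perfect compact metrizable space with $\dim X<N$. Let $F\in\M$, let $U\subset X$ be open and nonempty, let $\varphi\in C(X)$, and let $0<5\vep<\operatorname{dist}(0,F(X))$. Then there is $F'\in\M$ with $\|F'-F\|_\infty<5\vep$ such that
\begin{enumerate}
\item[(i)] $|p\circ F'-\varphi|<4\vep$ on $X\sm U$ for some polynomial $p$;
\item[(ii)] $|\psi'(0)|<\vep$ for every holomorphic map $\psi:\D\to\h{F'(X)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by nonempty open sets $U_1,\dots,U_m$, no point lying in more than $N$ of them, such that each $F(U_i)$ and each $\varphi(U_i)$ has diameter less than $\vep$. Number them so that $U_1$ meets $U$. Since $X$ is perfect, there are nonempty open sets $O_i$ with disjoint closures such that $\ol O_i\subset U_i$ and $O_1\subset U$. Delete $\ol O_i$ from every $U_j$ with $j\neq i$, and choose $x_i\in O_i$. Let $\Sigma$ be the nerve of the resulting cover, with vertices $v_1,\dots,v_m$. A subordinate partition of unity defines a map $\kappa:X\to\Sigma$ that equals $v_i$ on $\ol O_i$.

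Choose $Z\in\Z$ at Hausdorff distance less than $\vep$ from $F(X)$, and choose $w_i\in Z$ with $|w_i-F(x_i)|<\vep$ for $i\leq m$. Apply Lemma~\ref{circles}. Put $i(j)=j$ for $j\leq m$. For $j>m$ choose $i(j)$ with $|w_j-F(x_{i(j)})|<2\vep$.

Form a polyhedron $T$ from the disjoint union of $\Sigma$ and the discs $\Delta_j$ by identifying the center of $\Delta_j$ with $v_{i(j)}$. Since $N\geq3$, we have $\dim T<N$. Let $T(i)$ be the union of the closed simplices and the discs that contain $v_i$. Define $H_0:T\to\C^N$ by $H_0(v_i)=F(x_i)$ and $H_0=\Psi$ on $A=\bigcup\partial\Delta_j$, extended affinely on each simplex and along each radius of each disc. Define $\varphi_0\in C(T)$ by $\varphi_0(v_i)=\varphi(x_i)$, extended to be affine on each simplex and constant on each disc. Then
$$|H_0-F(x_i)|<3\vep\quad\text{and}\quad|\varphi_0-\varphi(x_i)|<2\vep\qquad\text{on }T(i).$$

We next map $X$ onto $T$. Each $T(i)$ is a connected polyhedron, so there is a continuous surjection $c_i:[0,1]\to T(i)$ with $c_i(0)=v_i$. Each $O_i$ contains a Cantor set, so there is a continuous surjection $\lambda_i:X\to[0,1]$ vanishing off $O_i$. Set $s=c_i\circ\lambda_i$ on $O_i$, and $s=\kappa$ off $\bigcup O_i$. Then $s:X\to T$ is a continuous surjection. For each $x$ there is an $i$ with $x\in U_i$ and $s(x)\in T(i)$. Hence
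\begin{equation}\label{close}
\|H_0\circ s-F\|_\infty<4\vep\qquad\text{and}\qquad\|\varphi_0\circ s-\varphi\|_\infty<3\vep.
\end{equation}
Let $K_j$ be the closed set obtained from $T$ by deleting all of $\Delta_j$ except its center. Since $O_1\subset U$, we have $s(X\sm U)\subset K_1$.

The set $\Psi(A)$ is a finite union of smooth curves, so it is avoidable. By Proposition~\ref{generic} and Lemma~\ref{circles}, there is an embedding $H:T\to\C^N$, within $\vep$ of $H_0$ and equal to $\Psi$ on $A$, such that
\begin{equation}\label{good}
P(H(K_j))=C(H(K_j))\ \ (j=1,2),\qquad\h{H(T)}\subset\Psi(\ol\Omega)\cup H(T).
\end{equation}
Set $F'=H\circ s$. Then $\|F'-F\|_\infty<5\vep$, so $0\notin F'(X)$. Also $F'(X)=H(T)$.

To see that $F'\in\M$, identify $\Delta_j$ with $\ol\D$ and define $r_j:\Delta_j\to T$ by
$$r_j(\zeta)=\begin{cases}(2|\zeta|-1)\,\zeta/|\zeta|\in\Delta_j,&1/2\leq|\zeta|\leq1,\\ c_{i(j)}(1-2|\zeta|),&|\zeta|\leq1/2.\end{cases}$$
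Each $r_j$ is continuous and is the identity on $\partial\Delta_j$, and the images of the $r_j$ cover $T$. The map equal to $\Psi$ on $\ol\Omega$ and to $H\circ r_j$ on $\Delta_j$ is thus continuous on $S'$ and holomorphic on $\Omega$. It takes the value $0$, and it carries $\bigcup\Delta_j$ onto $H(T)$. So $F'(X)\in\Z$, and $F'\in\M$.

By \eqref{good}, some polynomial $p$ satisfies $|p\circ H-\varphi_0|<\vep$ on $K_1$. Together with \eqref{close}, this gives (i).

For (ii), let $\psi:\D\to\h{H(T)}$ be holomorphic. By Lemma~\ref{circles}(ii) we may assume that $\psi(\D)\not\subset\Psi(\ol\Omega)$. Then $\psi$ maps a nonempty open set into $H(T)=H(K_1)\cup H(K_2)$, and hence maps some open disc into a single $H(K_j)$. On that set the conjugates of the coordinate functions are uniform limits of polynomials. So both $\psi$ and $\ol\psi$ are holomorphic on the disc, and $\psi$ is constant.
\end{proof}

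\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $X$ is perfect. Define $G$ on the Riemann sphere by
\begin{equation}\label{model}
G(z)=\begin{cases}(\ol z,|z|^2-1,0,\dots,0),&|z|\leq1,\\(1/z,0,0,\dots,0),&|z|\geq1.\end{cases}
\end{equation}
Since $G(\infty)=0$, we have $G(\ol\D)\in\Z$. Moreover $0<|G|\leq1=|G(0)|$ on $\ol\D$. The space $X$ maps continuously onto $\ol\D$, so $\M$ is nonempty.

Let $U$ be a nonempty member of a countable base for $X$, let $\varphi$ belong to a countable dense subset of $C(X)$, and let $k\geq1$. Consider the set of $F\in\M$ such that $|p\circ F-\varphi|<1/k$ on $X\sm U$ for some polynomial $p$, and $|\psi'(0)|<1/k$ for every holomorphic $\psi:\D\to\h{F(X)}$. This set is open in $\M$; for the second condition, use Montel's theorem and upper semicontinuity. It is dense by Lemma~\ref{step}. Hence a residual set of $F\in\M$ belongs to all of these sets.

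For such an $F$, the polynomials in the components of $F$ are dense in $C(K)$ for every proper closed $K\subset X$. Applied to two-point sets, this shows that $F$ is injective. So $F$ is an embedding satisfying (iii). Every holomorphic map $\D\to\h{F(X)}$ has derivative zero at $0$, and composing with automorphisms of $\D$ shows that it is constant. This is (ii). Condition (i) is \eqref{origin}.

Now suppose that $X$ is connected, and hence perfect. Let $F_0\in C(X,\C^N)$ and $\vep>0$. In view of the residual set just found, it suffices to find a translate of a member of $\M$ within $4\vep$ of $F_0$. Construct $U_i$, $O_i$, $x_i$, $\Sigma$, and $\kappa$ for $F_0$ as in the proof of Lemma~\ref{step}. The nerve $\Sigma$ is connected. Let $H:\Sigma\to\C^N$ be affine on simplices with $H(v_i)=F_0(x_i)$. Its image is nowhere dense, so after a translation we may assume that $0\notin H(\Sigma)$ and $|F_0(x_1)|<\vep$. Compose the map \eqref{model} with a multiple of a unitary transformation so that $G(0)=F_0(x_1)$. Attach $\ol\D$ to $\Sigma$ by identifying $0$ with $v_1$, call the result $T$, and extend $H$ by $G$ on $\ol\D$. Define the surjection $s:X\to T$ as before. Then $F=H\circ s$ omits $0$ and is within $4\vep$ of $F_0$. Since $T$ is a connected polyhedron, there is a continuous surjection $r:\ol\D\to T$ that is the identity on the unit circle. Replacing $G$ by $H\circ r$ on $\ol\D$ shows that $F(X)=H(T)\in\Z$. Thus $F\in\M$.

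Finally, let $X$ be arbitrary, and let $A$ be its largest perfect subset. Then $A$ is nonempty and $X\sm A$ is countable. A closed set $K\subset X$ has uncountable complement exactly when it does not contain $A$. Let $f$ be an embedding of $A$ as constructed above, so that $0\in h_r(f(A))\sm f(A)$. Apply Proposition~\ref{generic} with $y=0$ and with the sets $K=X\sm U$, where $U$ runs through the members of a countable base that meet $A$. We obtain an embedding $F$ of $X$ that extends $f$, omits $0$, and satisfies (iii), and for which $\h{F(X)}\sm\h{f(A)}$ is countable. An analytic disc in $\h{F(X)}$ would therefore lie in the closed set $\h{f(A)}$, so (ii) holds. For every closed $K\supset A$ we have $0\in h_r(F(K))\sm F(K)$. This gives (i), and also the remark following the statement of the theorem.
\end{proof}

\end{document}
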